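\documentclass[leqno,12pt]{article}
\usepackage{amssymb,amsmath}

\newcommand{\bepr}{\noindent{\em Proof.} }
\newcommand{\enpr}{\hfill\rule{.5em}{.5em}\medskip}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cZ}{{\mathcal Z}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]

\begin{document}

\title{$L^p$-type Lyapunov functions and elastic target sets for scalar conservation laws}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Serre showed that the $L^2$-distance from the solution of a one-dimensional scalar conservation law to the monotone functions does not increase. We prove the same for every $L^p$-distance, every relative entropy, and every target set, convex or not, which is made of the monotone reparametrizations of a family of paths. The flux is arbitrary and viscosity is allowed. We also prove a converse. As an application, $H^s(\R)$ has, for $0<s<\frac12$, an equivalent norm which is a Lyapunov function for all these equations at once.
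\end{abstract}

\paragraph{AMS classification}: 35L65, 35B35, 35B65.

\paragraph{Key words}: Conservation laws, Lyapunov functions, relative entropy, Besov spaces.

\paragraph{Notations.} We write $d_p(a;\cQ)=\inf_{b\in\cQ}\|a-b\|_p\in[0,+\infty]$. The segment with end points $u$ and $v$, in either order, is $[u;v]$. The nearest point projection onto a compact interval $J$ is $P_J$. A step function has finitely many jumps. A function on $\R$ is {\em regulated} if it has finite one-sided limits everywhere, including at $\pm\infty$; its pointwise values are those of its right-continuous representative.

\section{Introduction}

This paper deals with the equation
\begin{equation}\label{eq:cl}
\partial_tu+\partial_xf(u)=\nu\,\partial_x^2u,\qquad x\in\R,\ t>0,
\end{equation}
where $f$ is locally Lipschitz and $\nu\ge0$. Our main concern is the hyperbolic case $\nu=0$. For $a\in L^\infty(\R)$, we denote $u(t)=S_ta$ the unique bounded solution in $C([0,\infty);L^1_{\rm loc})$ with datum $a$. It is understood in the sense of Kru\v{z}kov \cite{Kru} if $\nu=0$, and in the sense of distributions if $\nu>0$.

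The semi-group $S_t$ contracts the $L^1$-distance, but in general no other $L^p$-distance. Something can be recovered if the reference function is allowed to move. Leger \cite{Leg} proved that, for a strictly convex flux, the $L^2$-distance to the translates of an admissible shock does not increase; see \cite{AGV} for $L^p$-estimates, still with a convex flux. The method of shifts was later applied to several fronts at a time \cite{KV,CKV} and, with weighted norms, to viscous shocks \cite{Kan} and to concave-convex fluxes \cite{Che}.

Serre \cite{Ser} removed every assumption on the shape of $f$ by enlarging the target. Let $\phi=u_\pm$ on $\R^\pm$, and let $\cM$ be the set of monotone functions in $\phi+L^2(\R)$. His Theorem 1.1 states that $t\mapsto d_2(S_ta;\cM)$ is non-increasing when $\nu=0$, $f$ is smooth and $a\in(\phi+L^1)\cap L^\infty$. The proof follows the Hilbertian projection onto $\cM$ in time, with the help of real algebraic geometry. Serre suggested that such a decay is tied to three features of the target: convexity, and invariance under the translations and under the flow. We are not aware of a later extension of his theorem.

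We show that neither the Hilbertian structure nor the convexity of $\cM$ is needed. What matters is that the graph of a monotone function may be stretched horizontally at will. Call {\em path} a continuous map $\gamma:[0,1]\to\R$, and define its {\em orbit}
$$\cO(\gamma)=\{\gamma\circ\theta\ ;\ \theta:\R\to[0,1]\hbox{ non-decreasing}\}\subset L^\infty(\R).$$
The map $\theta$ may have jumps and flat parts. We say that a set is {\em elastic} if it is a union of orbits. Here are some examples.
\begin{itemize}
\item The orbit of the affine path from $u_-$ to $u_+$. Its intersection with $\phi+L^2$ is $\cM$.
\item The bounded unimodal functions. More generally, the union of the orbits of the paths with at most $n$ monotone pieces. These sets are in general not convex.
\item The sets $\{V_r(b)\le R\}$ of regulated functions, where $r\ge1$ and
$$V_r(b)=\sup_{x_0<\cdots<x_n}\Big(\sum_i|b(x_{i})-b(x_{i-1})|^r\Big)^{1/r}$$
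is the $r$-variation (see Paragraph \ref{ss:graph}). For $r=1$, these are the balls of the total variation.
\end{itemize}

A {\em cost} is a lower semi-continuous function $G:\R^2\to[0,+\infty)$ such that
\begin{quote}
(G1) for every $v$, the function $G(\cdot,v)$ is convex and vanishes at $v$,

(G2) $G(u,v')\le G(u,v)$ whenever $v'\in[u;v]$.
\end{quote}
This includes $|u-v|^p$ for $p\ge1$, and the relative entropy $\eta(u|v)=\eta(u)-\eta(v)-\eta'(v)(u-v)$ of any convex $\eta\in C^1$. We set
$$D_G(a;\cQ)=\inf_{b\in\cQ}\int_\R G(a,b)\,dx\in[0,+\infty].$$
Our main result is the following.

\begin{thm}\label{th:main}
Let $f$ be locally Lipschitz, $\nu\ge0$, and let $\cQ$ be elastic. For every $a\in L^\infty(\R)$, $b\in\cQ$ and $t>0$, there exists $b_t\in\cQ$ such that
\begin{equation}\label{eq:main}
\int_\R G(S_ta,b_t)\,dx\le\int_\R G(a,b)\,dx\qquad\hbox{for all costs $G$.}
\end{equation}
Consequently, $t\mapsto D_G(S_ta;\cQ)$ is non-increasing for every cost, and $t\mapsto d_p(S_ta;\cQ)$ is non-increasing for every $p\in[1,\infty]$.
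\end{thm}

Observe that $b_t$ does not depend on $G$. The affine path already gives more than Serre's theorem:

\begin{cor}\label{c:mon}
Let $a\in(\phi+L^1)\cap L^\infty$ and $u(t)=S_ta$. Then $d_p(u(t);\cM)$ is non-increasing for every $p\in[1,\infty]$. So is $\int_\R\eta(u(t)|\pi u(t))\,dx$ for every convex $\eta\in C^2$, where $\pi$ is the $L^2$-projection onto $\cM$.
\end{cor}

The last assertion appears in \cite[Proposition 2.2]{Ser} for $\nu=0$, under the assumption that $\pi u(t)$ evolves in a regular way.

Among closed sets of regulated functions, the class of targets in Theorem \ref{th:main} cannot be enlarged, even if we test it against two equations only.

\begin{thm}\label{th:conv}
Let $\cQ$ be a set of regulated functions, closed among them for the $L^1_{\rm loc}$-convergence. Suppose that $t\mapsto D_G(S_ta;\cQ)$ is non-increasing for every $a\in L^\infty(\R)$ and every cost $G$, when $\nu=0$ and $f(u)=\pm\frac12u^2$. Then $\cQ$ is elastic.
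\end{thm}

This statement involves all the costs. A given cost may have further targets, like the $L^1$-balls of \cite[Theorem 1.2]{Ser} in the quadratic case. We do not classify those.

\bigskip

Our third result uses the balls of $V_p$ as targets. For $0<s<1$, the Besov space $B^s_{p,q}(\R)$ consists of the $a\in L^p$ for which
$$|a|_{s,p,q}:=\big\|h^{-s}\omega_p(a,h)\big\|_{L^q(\R^+,\,dh/h)}<\infty,\qquad\omega_p(a,h):=\sup_{|y|\le h}\|a(\cdot+y)-a\|_p.$$
Recall that $B^s_{p,p}=W^{s,p}$ and $B^s_{2,2}=H^s$.

\begin{thm}\label{th:bes}
Let $1<p<\infty$, $1\le q\le\infty$ and $0<s<1$.

If $s<\frac1p$, then $B^s_{p,q}(\R)$ has an equivalent norm, independent of $f$ and $\nu$, which is non-increasing along every bounded solution of (\ref{eq:cl}). Moreover
\begin{equation}\label{eq:bes}
|S_ta|_{s,p,q}\le\frac{16}{1-2^{s-1/p}}\,|a|_{s,p,q},\qquad a\in B^s_{p,q}\cap L^\infty,\ t>0.
\end{equation}

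If $s\ge\frac1p$, then $B^s_{p,q}\cap L^\infty$ is not invariant under the inviscid Burgers flow.
\end{thm}

Let us place these statements with respect to some known facts.
\begin{itemize}
\item The case $a=b$ of Theorem \ref{th:main} says that elastic sets are invariant. For the examples above, this is familiar: see Matano \cite{Mat} for the lap number, and Bourdarias, Gisclon and Junca \cite{BGJ} for the $r$-variation. Invariance gives the decay of $d_1$ by $L^1$-contraction, but it does not give that of $d_2$. In fact, Serre's three features are neither necessary (Theorem \ref{th:main}) nor sufficient (Proposition \ref{p:three}) for the latter.
\item For $p=1$, the decay of $|S_ta|_{s,p,q}$ is immediate from the $L^1$-contraction. Lucier and DeVore \cite{Luc,DL} found invariant Besov spaces with $p<1$ when the flux is convex. To our knowledge, (\ref{eq:bes}) is new.
\item The restriction to one space dimension is essential. Both the decay of the distance to monotone functions and the estimate (\ref{eq:bes}) fail in the plane (Proposition \ref{p:two}).
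\end{itemize}

\paragraph{Outline of the paper.} Section \ref{s:disc} contains the core of the argument, a discrete form of (\ref{eq:main}) for two-point monotone schemes. In Section \ref{s:main} we pass to the limit. The reduction to a difference scheme is borrowed from \cite{Ser}, but we never follow a projection in time. Theorems \ref{th:conv} and \ref{th:bes} are proved in Sections \ref{s:conv} and \ref{s:bes}. The counterexamples are gathered in Section \ref{s:cex}.

\section{Discrete results towards Theorem \protect\ref{th:main}}\label{s:disc}

A path $\gamma$ is fixed throughout this section. The meshes are $I_j=((j-\frac12)h,(j+\frac12)h)$, where $j$ runs either over $\Z$ or over $\Z+\frac12$. A sequence $(b_j)$ is said to {\em follow} $\gamma$ if $b_j=\gamma(\theta_j)$ for some non-decreasing sequence $(\theta_j)$ in $[0,1]$. The function equal to $b_j$ on $I_j$ then belongs to $\cO(\gamma)$.

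\subsection{Averaging}

If $G$ is a cost and $J=[m,M]$, we define $\psi_J(u)=G(u,P_Ju)$.

\begin{lemma}\label{l:psi}
The function $\psi_J$ is convex, vanishes on $J$, and $\psi_J(u)\le G(u,v)$ for every $v\in J$.
\end{lemma}

\bepr
We have $\psi_J(u)=G(\min(u,m),m)+G(\max(u,M),M)$. Each term is convex, because $G(\cdot,v)$ is convex and minimal at $v$. The inequality is (G2), since $P_Ju\in[u;v]$.
\enpr

The next statement extends Lemma 3.2 of \cite{Ser}.

\begin{lemma}\label{l:av}
Let $w\in L^\infty(\R)$, let $w_j$ be its mean over $I_j$, and let $b\in\cO(\gamma)$. There is a sequence $(b_j)$ following $\gamma$ such that, for all costs,
$$h\sum_jG(w_j,b_j)\le\int_\R G(w,b)\,dx.$$
\end{lemma}

\bepr
Write $b=\gamma\circ\theta$ and $T_j=[\theta((j-\frac12)h),\theta((j+\frac12)h)]$. The set $J=\gamma(T_j)$ is a compact interval which contains $b(I_j)$. Choose $\theta_j\in T_j$ such that $b_j:=\gamma(\theta_j)=P_Jw_j$. The sequence $(\theta_j)$ is non-decreasing. By Lemma \ref{l:psi} and Jensen's inequality,
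$$hG(w_j,b_j)=h\psi_J(w_j)\le\int_{I_j}\psi_J(w)\,dx\le\int_{I_j}G(w,b)\,dx.$$
\enpr

\subsection{Tightening}

Before each time step, we slide the reference sequence along $\gamma$ towards the solution, until every term is blocked by its neighbours.

\begin{lemma}\label{l:tight}
Let $(u_j)$ be bounded and let $(b_j)$ follow $\gamma$. There is a sequence $(c_j)$ following $\gamma$ such that, for every $j$, we have $c_j\in[u_j;b_j]$ and
\begin{equation}\label{eq:tight}
P_Ju_j=c_j,\qquad P_Ju_{j+1}=c_{j+1},\qquad\hbox{where }J=[c_j;c_{j+1}].
\end{equation}
\end{lemma}

\bepr
Consider the non-decreasing sequences $(\theta_j)$ in $[0,1]$ such that $\gamma(\theta_j)\in[u_j;b_j]$ for all $j$. They form a non-empty set, compact for the product topology. Let $(\theta_j)$ minimize the continuous function
$$\sum_j2^{-|j|}\,|u_j-\gamma(\theta_j)|$$
over this set, and put $c_j=\gamma(\theta_j)$.

Suppose that $P_Ju_j\ne c_j$. By the intermediate value theorem, $P_Ju_j=\gamma(\theta')$ for some $\theta'\in[\theta_j,\theta_{j+1}]$. This value lies in $[u_j;c_j]\subset[u_j;b_j]$, and it is strictly closer to $u_j$ than $c_j$ is. Replacing $\theta_j$ by $\theta'$ keeps the sequence non-decreasing, and so contradicts the minimality. The second equality is obtained likewise, by moving $\theta_{j+1}$.
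\enpr

\subsection{One step of a monotone scheme}

Let $\alpha,\beta:\R\to\R$ be non-decreasing, with $\alpha(\xi)+\beta(\xi)=\xi$. Both are then Lipschitz. We need the classical discrete entropy inequality in the following form: if $\psi$ is convex and $k,u,u'\in\R$, then
\begin{equation}\label{eq:ent}
\psi(\alpha(u)+\beta(u'))\le\psi(k)+\int_k^u\psi'\alpha'\,d\xi+\int_k^{u'}\psi'\beta'\,d\xi.
\end{equation}
Indeed, the right-hand side does not depend on $k$, because $\alpha'+\beta'=1$. We may thus take $k=\alpha(u)+\beta(u')$. If $\zeta$ is a subgradient of $\psi$ at $k$, the sum of the two integrals is at least $\zeta\,(\alpha(u)-\alpha(k)+\beta(u')-\beta(k))=0$.

\begin{prop}\label{p:step}
Let $(u_j)$ be bounded, let $u_{j+\frac12}=\alpha(u_j)+\beta(u_{j+1})$, and let $(b_j)$ follow $\gamma$. There is a sequence $(b_{j+\frac12})$ following $\gamma$ such that, for all costs,
$$\sum_jG(u_{j+\frac12},b_{j+\frac12})\le\sum_jG(u_j,b_j).$$
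\end{prop}

\bepr
Let $c_j=\gamma(\theta_j)$ be given by Lemma \ref{l:tight}. With $J=[c_j;c_{j+1}]$, we define
$$b_{j+\frac12}=P_Ju_{j+\frac12}.$$
This is a value of $\gamma$ on $[\theta_j,\theta_{j+1}]$. Hence the new sequence, which does not depend on $G$, follows $\gamma$.

Let us split the cost as $G=G_\alpha+G_\beta$, where
$$G_\alpha(u,v)=\int_v^u\partial_1G(\xi,v)\,\alpha'(\xi)\,d\xi,\qquad G_\beta(u,v)=\int_v^u\partial_1G(\xi,v)\,\beta'(\xi)\,d\xi.$$
Both parts are non-negative by (G1). We apply (\ref{eq:ent}) to $\psi_J$, with $k\in J$. Since $\psi_J$ vanishes on $J$, the lower limits of the two integrals may be replaced by $c_j$ and $c_{j+1}$ respectively. By (\ref{eq:tight}), $P_J$ equals $c_j$ on the whole of $[c_j;u_j]$, so that $\psi_J=G(\cdot,c_j)$ there. Similarly $\psi_J=G(\cdot,c_{j+1})$ on $[c_{j+1};u_{j+1}]$. Therefore
$$G(u_{j+\frac12},b_{j+\frac12})=\psi_J(u_{j+\frac12})\le G_\alpha(u_j,c_j)+G_\beta(u_{j+1},c_{j+1}).$$
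The sum over $j$ of the right-hand sides is $\sum_jG(u_j,c_j)$. Finally $G(u_j,c_j)\le G(u_j,b_j)$ by (G2).
\enpr

\section{Proof of Theorem \protect\ref{th:main}}\label{s:main}

\subsection{First reductions}

We fix $a\in L^\infty(\R)$ and $b=\gamma\circ\theta$, with $\cO(\gamma)\subset\cQ$. By the maximum principle, we may modify $f$ outside a bounded interval and assume that it has a global Lipschitz constant $L>0$.

Let $\cA$ be the set of those $w\in L^\infty(\R)$ for which there is a $c\in\cO(\gamma)$ with
$$\int_\R G(w,c)\,dx\le\int_\R G(a,b)\,dx\qquad\hbox{for all costs }G.$$
We have to prove that $S_ta\in\cA$.

\paragraph{The set $\cA$ is closed.} Let $w_n\in\cA$ tend to $w\in L^\infty$ in $L^1_{\rm loc}$, and let $\gamma\circ\theta_n$ be associated with $w_n$. By Helly's theorem, there is a subsequence along which $\theta_n$ converges pointwise to a non-decreasing $\theta_\infty$, and $w_n\to w$ almost everywhere. Costs are non-negative and lower semi-continuous. Thus Fatou's lemma shows that $w\in\cA$, with $c=\gamma\circ\theta_\infty$.

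\paragraph{Step data.} Let $a^R$ equal $a$ on $(-R,R)$, and $\gamma(\theta(\pm R))$ for $\pm x\ge R$. It belongs to $\cA$, with $c=\gamma\circ\theta\circ P_{[-R,R]}$. So do its mesh-wise averages, by Lemma \ref{l:av}. Hence $a$ is the $L^1_{\rm loc}$-limit of uniformly bounded step functions $w\in\cA$. On the other hand, two solutions satisfy Kru\v{z}kov's inequality
$$\partial_t|u-v|+\partial_x\big({\rm sgn}(u-v)(f(u)-f(v))\big)\le\nu\,\partial_x^2|u-v|.$$
Tested against $1/\cosh x$, it gives
$$\int_\R\frac{|S_ta-S_tw|}{\cosh x}\,dx\le e^{(L+\nu)t}\int_\R\frac{|a-w|}{\cosh x}\,dx.$$
It is therefore enough to show that $S_tw\in\cA$ for every step function $w\in\cA$.

\subsection{Approximate solutions}

We use the staggered Lax--Friedrichs scheme, with a time step tuned so that the numerical viscosity tends to $\nu$:
$$\tau=\frac{h^2}{8\nu+2Lh}\,,\qquad\alpha(\xi)=\frac\xi2+\frac\tau h\,f(\xi),\qquad\beta(\xi)=\frac\xi2-\frac\tau h\,f(\xi).$$
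Since $L\tau/h\le\frac12$, the functions $\alpha$ and $\beta$ are non-decreasing. Let $u_j^0$, $j\in\Z$, be the means of the step function $w$, and let
$$u^{n+1}_{j+\frac12}=\alpha(u_j^n)+\beta(u_{j+1}^n),\qquad j\in\Z+\tfrac n2.$$
We denote $u^n$ the function equal to $u^n_j$ on $I_j$, and we set $u_h(t)=u^n$ for $n\tau\le t<(n+1)\tau$. The following fact is standard (see \cite{CM} for $\nu=0$). We give the argument, which covers every $\nu\ge0$.

\begin{lemma}\label{l:cv}
For every $t\ge0$, $u_h(t)\to S_tw$ in $L^1_{\rm loc}$ as $h\to0$.
\end{lemma}

\bepr
Because $u^{n+1}_{j+\frac12}\in[u^n_j;u^n_{j+1}]$, the sup-norm and the total variation of $u_h(t)$ are bounded by those of $w$. Let $\psi$ be convex and $\Psi'=\psi'f'$. Inequality (\ref{eq:ent}) reads
$$\psi(u^{n+1}_{j+\frac12})\le\frac12\big(\psi(u^n_j)+\psi(u^n_{j+1})\big)-\frac\tau h\big(\Psi(u^n_{j+1})-\Psi(u^n_j)\big).$$
We integrate it against a test function $\varphi(x)\ge0$ and move the shifts by $\pm\frac h2$ onto $\varphi$. Taylor's formula and the identity $h^2/8=\tau(\nu+Lh/4)$ yield
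\begin{equation}\label{eq:weak}
\int_\R\big(\psi(u^{n+1})-\psi(u^n)\big)\varphi\,dx\le\tau\int_\R\big(\Psi(u^n)\varphi'+\nu\psi(u^n)\varphi''\big)\,dx+O(\tau h).
\end{equation}
The choices $\psi(\xi)=\pm\xi$ show that $|\int(u_h(t)-u_h(t'))\varphi\,dx|\le C_\varphi(|t-t'|+\tau)$. With the $BV$-bound and a diagonal extraction, this implies that any sequence $h\to0$ has a subsequence along which $u_h(t)$ converges in $L^1_{\rm loc}$ for every $t$. The limit $u$ belongs to $C([0,\infty);L^1_{\rm loc})$, and $u(0)=w$. Summing (\ref{eq:weak}) in $n$, we find
$$\partial_t\psi(u)+\partial_x\Psi(u)\le\nu\,\partial_x^2\psi(u)$$
for every convex $\psi$, with equality when $\psi$ is affine. By uniqueness, $u(t)=S_tw$.
\enpr

\subsection{End of the proof}

Lemma \ref{l:av}, followed by $n$ applications of Proposition \ref{p:step}, shows that $u^n\in\cA$. Since $\cA$ is closed, Lemma \ref{l:cv} gives $S_tw\in\cA$. This proves (\ref{eq:main}).

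Taking the infimum over $b$, we get $D_G(S_ta;\cQ)\le D_G(a;\cQ)$, and the monotonicity follows from the semi-group property. For $p<\infty$ we choose $G=|u-v|^p$. For $p=\infty$ we use (\ref{eq:main}) with $G=(|u-v|-r)^+$ and $r=\|a-b\|_\infty$.
\enpr

\subsection{Monotone functions}

We now prove Corollary \ref{c:mon}. Recall that $u(t)$ stays in $(\phi+L^1)\cap L^\infty\subset\phi+L^2$. Given $b\in\cM$, we apply Theorem \ref{th:main} to the orbit of the affine path from $u_-$ to $u_+$. The quadratic cost shows that $u(t)-b_t\in L^2$, whence $b_t\in\cM$. The first assertion follows.

For the second one, we take $b=\pi a$. It remains to check that $v=\pi u(t)$ minimizes $\int\eta(u(t)|c)\,dx$ among $c\in\cM$, a property well known in isotonic regression \cite{BB}. If $\epsilon>0$ is small, then $(v-\epsilon\eta'(v))+\epsilon\eta'(c)$ belongs to $\cM$. The variational inequality for $\pi$ thus gives $\int(u(t)-v)(\eta'(c)-\eta'(v))\,dx\le0$. We conclude with the identity
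$$\eta(u|c)-\eta(u|v)=\eta(v|c)-(u-v)(\eta'(c)-\eta'(v)).$$
\enpr

\subsection{Completed graphs}\label{ss:graph}

The elements of an orbit are regulated. Conversely, a regulated function $b$ lies in the orbit of its completed graph, which we parametrize in the usual way. Let $\mu$ be a probability measure with support $\R$, whose atoms are the jump points of $b$, and let $\theta_b(x)=\mu((-\infty,x])$. The intervals
$$T_x=[\theta_b(x-0),\theta_b(x)],\qquad x\in\R,$$
form a partition of $(0,1)$. We let $\gamma_b$ go affinely from $b(x-0)$ to $b(x)$ on $T_x$, and we put $\gamma_b(0)=b(-\infty)$, $\gamma_b(1)=b(+\infty)$. Then $\gamma_b$ is a path and $b=\gamma_b\circ\theta_b$.

\begin{lemma}\label{l:var}
If $r\ge1$ and $c\in\cO(\gamma_b)$, then $V_r(c)\le V_r(b)$. In particular, the sets $\{V_r\le R\}$ are elastic.
\end{lemma}

\bepr
We must bound $\sum_i|\gamma_b(\theta_i)-\gamma_b(\theta_{i-1})|^r$ for $\theta_0\le\cdots\le\theta_n$. Let those $\theta_i$ which belong to a given $T_x$ vary in it, keeping their order. They describe a simplex, on which the sum is convex. We may therefore move them to the end points of $T_x$ without decreasing the sum. When this has been done for each $T_x$ involved, the $\gamma_b(\theta_i)$ are one-sided limits of $b$, read from left to right. The sum is then at most $V_r(b)^r$.
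\enpr

\section{Proof of Theorem \protect\ref{th:conv}}\label{s:conv}

Let $b\in\cQ$. We show that $\cO(\gamma_b)\subset\cQ$. The idea is to use a cost which does not see small changes of the values. Such changes suffice to steer each shock separately.

\subsection{A coarse cost}

Fix $\delta>0$ and define
$$G(u,v)={\rm dist}\big(u;[\ell(v),r(v)]\big),\qquad\ell(v)=\delta\big(\lceil v/\delta\rceil-2\big),\quad r(v)=\delta\big(\lfloor v/\delta\rfloor+2\big).$$
The functions $\ell$ and $r$ are non-decreasing, $\ell(v)\le v\le r(v)$, and $\ell$, $-r$ are lower semi-continuous. Hence $G$ is a cost. It vanishes if $|u-v|\le\delta$, and
\begin{equation}\label{eq:low}
|u-v|\le G(u,v)+2\delta.
\end{equation}
By assumption, the set $\cZ=\{w\in L^\infty\,;\,D_G(w;\cQ)=0\}$ is invariant under the flows $S_t^\pm$ of the fluxes $\pm\frac12u^2$.

We call {\em bins} the components of $\R\setminus\delta\Z$. A bounded function $w$ is {\em simple} if it is constant near $-\infty$ and near $+\infty$, and $w(x)\notin\delta\Z$ almost everywhere. Its {\em rounding} $\hat w(x)$ is then the midpoint of the bin which contains $w(x)$.

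\begin{lemma}\label{l:round}
Let $w,w'$ be simple, with the same rounding. If $w\in\cZ$, then $w'\in\cZ$.
\end{lemma}

\bepr
Let $u,u'$ lie in the same bin, so that $G(u',v)\le G(u,v)+\delta$. Recall that $\ell(v),r(v)\in\delta\Z$. Thus either $G(u,v)=G(u',v)=0$, or $G(u,v)\ge{\rm dist}(u;\delta\Z)$. It follows that for every $\epsilon>0$,
$$D_G(w';\cQ)\le\Big(1+\frac\delta\epsilon\Big)D_G(w;\cQ)+\delta\,{\rm meas}\{x\,;\,{\rm dist}(w(x);\delta\Z)<\epsilon\}.$$
The first term is zero. The second one tends to $0$ with $\epsilon$, because $w$ is simple.
\enpr

\subsection{Moving the jumps}

Since $b$ is regulated, there is a step function $a$, whose values are midpoints of bins, such that $\sup|a-b|\le\delta$. Then $G(a,b)\equiv0$ and $a\in\cZ$.

Let us apply $S^+_t$ to $a$ for a short time, and round the result. Each upward jump opens into a fan, and is thus split into jumps of size $\delta$. The downward jumps are only displaced. Doing next the same with $S_t^-$, we split the downward jumps. By Lemma \ref{l:round}, the resulting step function is in $\cZ$. Its successive values $m_0,\ldots,m_N$ are those of $a$, with all the intermediate midpoints inserted. In particular $|m_i-m_{i-1}|=\delta$.

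For $X$ in the convex set $\Omega=\{x_1<\cdots<x_N\}$, let $w_X$ be the step function with values $m_0,\ldots,m_N$ and jumps at $x_1,\ldots,x_N$.

\begin{lemma}\label{l:move}
We have $w_X\in\cZ$ for every $X\in\Omega$.
\end{lemma}

\bepr
Suppose that $w_X\in\cZ$, and that all the gaps $x_{i+1}-x_i$ are at least $\rho>0$. Put
$$k_i=\frac{m_{i-1}+m_i}2\in\delta\Z,\qquad\Lambda=\delta+\max_i|m_i|,\qquad t=\frac\rho{10\Lambda}\,.$$
Given $\sigma\in[-\frac\delta4,\frac\delta4]^N$, we add $\sigma_i$ to $w_X$ on $(x_i-\frac\rho4,x_i+\frac\rho4)$. This does not change the rounding. Then we apply $S^+_t$. The waves start at least $\rho/4$ apart and travel at most $\rho/10$, so they do not meet. Those issued from $x_i\pm\frac\rho4$ take their values in a single bin. A downward jump at $x_i$ is a shock of speed $k_i+\sigma_i$. An upward one is a fan, in which the value $k_i$ travels at speed $k_i$. The solution is therefore simple, and its rounding is $w_Y$, where
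$$y_i=x_i+t(k_i+\sigma_i)\ \hbox{ if }m_i<m_{i-1},\qquad y_i=x_i+tk_i\ \hbox{ if }m_i>m_{i-1}.$$
By Lemma \ref{l:round}, $w_Y\in\cZ$. The gaps of $Y$ are at least $4\rho/5$.

We now add $-\sigma_i$ to $w_Y$ on $(y_i-\frac\rho4,y_i+\frac\rho4)$, apply $S_t^-$, and round. Again the waves do not meet. This time the downward jumps are fans and are displaced by $-tk_i$, while the upward ones are shocks and are displaced by $-t(k_i-\sigma_i)$. In both cases the total displacement is $t\sigma_i$, so that $w_{X+t\sigma}\in\cZ$.

Thus the non-empty set $\{X\,;\,w_X\in\cZ\}$ contains a cube about each of its points, whose size depends only on a lower bound for the gaps. The gaps are bounded below along any segment of $\Omega$, and the lemma follows.
\enpr

\subsection{End of the proof}

On each interval $T_x$ of Paragraph \ref{ss:graph}, $\gamma_b$ is within $\delta$ of the affine function going from $a(x-0)$ to $a(x)$ (of the value $a(x)$, if $T_x$ is a point). Replace the latter by the nearest midpoint, say the larger one in case of a tie. We obtain a function which runs through the list $m_0,\ldots,m_N$ in order, possibly skipping some terms. In other words, there is a non-decreasing $\iota:[0,1]\to\{0,\ldots,N\}$ such that $|\gamma_b-m_\iota|\le2\delta$.

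Let $c=\gamma_b\circ\theta$ belong to $\cO(\gamma_b)$, and let $R>0$. The function $m_{\iota\circ\theta}$ is within $2\delta$ of $c$, and it is a limit in $L^1(-R,R)$ of functions $w_X$. From Lemma \ref{l:move} and (\ref{eq:low}), we deduce
$$\inf_{b'\in\cQ}\int_{-R}^R|c-b'|\,dx\le8R\delta.$$
Since $\delta$ and $R$ are arbitrary, $c$ is an $L^1_{\rm loc}$-limit of elements of $\cQ$. Being regulated, it belongs to $\cQ$. Hence $\cQ=\bigcup_{b\in\cQ}\cO(\gamma_b)$.
\enpr

\section{Proof of Theorem \protect\ref{th:bes}}\label{s:bes}

\subsection{The range $s<1/p$}

For $a\in L^p(\R)$ and $h>0$, consider the $K$-functional
$$K(a,h)=\inf\big\{\|a-b\|_p+h^{1/p}V_p(b)\ ;\ b\hbox{ regulated}\big\},$$
which is a semi-norm in $a$. Theorem \ref{th:main}, applied to $\cO(\gamma_b)$, and Lemma \ref{l:var} give
\begin{equation}\label{eq:K}
K(S_ta,h)\le K(a,h),\qquad a\in L^p\cap L^\infty.
\end{equation}
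The rest is linear interpolation. The link between $V_p$ and Besov spaces goes back to Bergh and Peetre \cite{BP}; we prove the form that we need.

\begin{lemma}\label{l:K}
For $a\in L^p(\R)$ and $h>0$,
$$\frac12\,\omega_p(a,h)\le K(a,h)\le8\sum_{k\ge0}2^{-k/p}\,\omega_p(a,2^kh).$$
\end{lemma}

\bepr
If $0<y\le h$, then
$$\|b(\cdot+y)-b\|_p^p=\int_0^y\sum_{j\in\Z}|b(x+(j+1)y)-b(x+jy)|^p\,dx\le hV_p(b)^p.$$
The first inequality follows.

Let $E_\ell$ be the averaging operator over the intervals $[j\ell,(j+1)\ell)$. By Jensen's inequality,
$$\|a-E_\ell a\|_p^p\le\frac1\ell\int_{-\ell}^\ell\|a(\cdot+y)-a\|_p^p\,dy\le2\,\omega_p(a,\ell)^p.$$
The function $g_\ell=E_\ell a-E_{2\ell}a=E_\ell(a-E_{2\ell}a)$ is constant on these intervals, whence
$$V_p(g_\ell)\le2\ell^{-1/p}\|g_\ell\|_p\le4\ell^{-1/p}\omega_p(a,2\ell)\le8(2\ell)^{-1/p}\omega_p(a,2\ell).$$
Since $\|E_\ell a\|_\infty\le\ell^{-1/p}\|a\|_p$, the series $g_h+g_{2h}+g_{4h}+\cdots$ converges uniformly to $E_ha$. Thus
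$$h^{1/p}V_p(E_ha)\le8\sum_{k\ge1}2^{-k/p}\,\omega_p(a,2^kh),$$
and the choice $b=E_ha$ gives the second inequality.
\enpr

Let $[a]$ be the norm of $h^{-s}K(a,h)$ in $L^q(\R^+,dh/h)$. When $s<\frac1p$, Lemma \ref{l:K} yields
$$\frac12\,|a|_{s,p,q}\le[a]\le\frac8{1-2^{s-1/p}}\,|a|_{s,p,q}.$$
Therefore $\|a\|_p+[a]$ is an equivalent norm on $B^s_{p,q}$. Both terms are non-increasing along the flow, the second one by (\ref{eq:K}). The estimate (\ref{eq:bes}) follows.

\subsection{The range $s\ge1/p$}

Here $S_t$ is the inviscid Burgers flow. Choose $g\in C_c^\infty(\R)$ such that $S_1g$ has a shock. If a function $w$ has jumps of sizes $\delta_i$, then
\begin{equation}\label{eq:jumps}
\liminf_{h\to0}h^{-1}\omega_p(w,h)^p\ge\sum_i|\delta_i|^p.
\end{equation}
Thus $S_1g\notin B^s_{p,q}$ if $s>\frac1p$, or if $s=\frac1p$ and $q<\infty$.

There remains the space $B^{1/p}_{p,\infty}$. The datum $g_k=2^{-k}g(2^k\cdot)$ evolves into $2^{-k}(S_1g)(2^k\cdot)$ at time $1$. Let $a$ be the sum, over $k\ge0$, of $\lceil2^{kp}\rceil$ translates of $g_k$. We place all of them so far apart that their supports remain at distance more than $1$ from each other for $t\le1$. Then $a\in L^p\cap L^\infty$ and, because $p>1$,
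$$\omega_p(a,h)^p\le C\sum_{k\ge0}2^{k(p-1)}\min(h,2^{-k})^p\le C'h,\qquad h\le1.$$
Hence $a\in B^{1/p}_{p,\infty}$. For $w=S_1a$, each $k$ contributes at least a fixed positive amount to the sum in (\ref{eq:jumps}). Therefore $S_1a\notin B^{1/p}_{p,\infty}$.
\enpr

\section{Counterexamples}\label{s:cex}

In this section, $S_t$ is the Kru\v{z}kov semi-group of $\partial_tu+{\rm div}\vec f(u)=0$ in $\R^d$, with a smooth flux.

\begin{lemma}\label{l:grow}
Let $\cQ\subset L^\infty(\R^d)$, let $v\in\cQ$ be smooth and $w\in C_c^\infty(\R^d)$. Assume that $\int w(b-v)\,dx\le0$ for all $b\in\cQ$, and that
$$E:=\int_{\R^d}\nabla v\cdot\big(\vec f(v+w)-\vec f(v)\big)\,dx<0.$$
Then $d_2(S_t(v+w);\cQ)>d_2(v+w;\cQ)$ for small $t>0$.
\end{lemma}

\bepr
Let $u(t)=S_t(v+w)$ and $\vec F'=\vec f$. The integral of ${\rm div}(\vec F(v+w)-\vec F(v))$ vanishes, which gives $\int\nabla w\cdot\vec f(v+w)\,dx=-E$. This is the derivative of $\int wu(t)\,dx$ at $t=0$. Hence, for all $b\in\cQ$,
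$$\|w\|_2\,\|u(t)-b\|_2\ge\int w(u(t)-v)\,dx=\|w\|_2^2-Et+o(t),$$
whereas $d_2(v+w;\cQ)\le\|w\|_2$.
\enpr

\subsection{Convex invariant sets}

\begin{prop}[$d=1$.]\label{p:three}
The set $\cQ=\{b\in L^2\cap L^\infty\,;\,\|b(\cdot+1)-b\|_1\le2\}$ is convex and $L^2$-closed in $L^2\cap L^\infty$. It is invariant under the translations and under the flow of every scalar conservation law. Yet, for the Burgers equation, there is an $a\in C_c^\infty(\R)$ such that $d_2(S_ta;\cQ)>d_2(a;\cQ)$ for small $t>0$.
\end{prop}

\bepr
The closedness follows from Fatou's lemma, and the flow invariance from the $L^1$-contraction. Choose $m\in C_c^\infty(\frac12,1)$, non-negative and of integral $1$. Choose also $\chi\in C_c^\infty(0,1)$, with values in $[0,1]$ and equal to $1$ on the support of $m$. We put $w_0=x\chi$, $w_1=(1-x)\chi$ and
$$v(x)=m(x)+m(x-1),\qquad w(x)=w_0(x)+w_1(x-1).$$
Then $v\in\cQ$ and $\int wv\,dx=1$. If $b\in\cQ$, then $b(x+j)\to0$ as $j\to\pm\infty$, for almost every $x$. Therefore
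$$\int_\R wb\,dx\le\int_0^1\sup_j|b(x+j)|\,dx\le\frac12\int_0^1\sum_j|b(x+j+1)-b(x+j)|\,dx\le1.$$
Finally
$$E=\int_0^1m'\Big(m+\frac{x^2+(1-x)^2}2\Big)\,dx=-\int_0^1(2x-1)\,m\,dx<0,$$
and Lemma \ref{l:grow} applies to $a=v+w$.
\enpr

\subsection{Two space dimensions}

\begin{prop}[$d=2$.]\label{p:two}
(i) Let $\cQ$ be the set of functions $\R^2\to[u_-,u_+]$ which are non-decreasing in $x_1$. If $f_2$ is not affine on $(u_-,u_+)$, then $d_2(S_ta;\cQ)>d_2(a;\cQ)$ for some $a$ and $t$.

(ii) Let $1<p<\infty$, $0<s<\frac1p$ and $1\le q\le\infty$. The flow of $\partial_tu+\partial_1(u^2/2)=0$ does not preserve $(B^s_{p,q}\cap L^\infty)(\R^2)$.
\end{prop}

\bepr
(i) Pick $c\in(u_-,u_+)$ with $\kappa=f_2''(c)\ne0$, and a small $\epsilon>0$. Let $v\in\cQ$ be smooth and equal to $c-\epsilon\kappa x_2$ on the unit square. Let $w=\epsilon\,\partial_1\varphi$, where $\varphi\ge0$ is a non-zero test function supported in this square. Then $\int wb\,dx\le0=\int wv\,dx$ for $b\in\cQ$. Since $\int f_2'(v)w\,dx=0$, we have
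$$E=-\epsilon\kappa\int_{\R^2}\big(f_2(v+w)-f_2(v)-f_2'(v)w\big)\,dx.$$
For small $\epsilon$, this integral has the sign of $\kappa$. Thus $E<0$ and Lemma \ref{l:grow} applies.

(ii) Fix $\sigma\in(s,sp)$. Let $A:\R\to[0,2]$ be compactly supported and $\sigma$-H\"older, with
$$A(y)=\frac32+\epsilon\sum_{k\ge0}2^{-k\sigma}\cos(2^{k+1}\pi y)\ge1\qquad\hbox{on }[0,2],$$
where $\epsilon>0$ is small. The datum $a=A(x_2){\bf1}_{(-1,0)}(x_1)$ satisfies $\omega_p(a,h)\le Ch^{\min(\sigma,1/p)}$, so it belongs to $B^s_{p,q}$. At time $\frac12$ and for $x_1>0$, the solution equals $A(x_2)$ if $x_1<A(x_2)/4$, and $0$ otherwise. Hence, for $h=2^{-k-1}$,
$$\omega_p(S_{1/2}a,h)^p\ge\frac14\int_0^1|A(y+h)-A(y)|\,dy\ge\frac\epsilon4\,2^{-k\sigma}.$$
The last bound is obtained by testing against $\cos(2^{k+1}\pi y)$. Since $\sigma<sp$, we conclude that $S_{1/2}a\notin B^s_{p,\infty}$, a space which contains $B^s_{p,q}$.
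\enpr

\end{document}
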